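# Strong coupling study of the two-dimensional $t$–$J$–Holstein model with all phonon modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the quarter-filled $t$–$J$–Holstein model on square lattices of arbitrary even size, keeping every phonon mode and every phonon state. Let $V=t^2\omega/g^2$. We prove that at strong electron-phonon coupling, and for $J/V$ below one by any fixed margin, every ground state has checkerboard long-range order, a charge gap, and exponentially decaying pairing correlations. The proof needs no gap in the spin sector and is uniform in the adiabatic limit. The threshold $J=V$ is asymptotically exact: just above it, almost all electrons form isolated singlets. In particular, the saturated checkerboard obtained with a single phonon mode does not survive in the full model at fixed $J>0$ and large $g$.

---

The $t$–$J$ model is a standard description of doped Mott insulators. On small square clusters at quarter filling it shows enhanced $d_{x^2-y^2}$ pairing close to phase separation [1]. Since electrons in real materials also deform the lattice, one would like to know whether this pairing survives a strong electron-phonon ($e$-ph) coupling, and what replaces it if it does not.

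The simplest such coupling is the Holstein term. For spinless fermions, Hirsch and Fradkin [2] showed in perturbation theory that it reduces the hopping and generates a nearest neighbor repulsion, which favors a charge density wave (CDW). In the $t$–$J$ model this repulsion competes with the attraction due to exchange.

We consider, on a periodic lattice of $N=L^2$ sites with $L\ge4$ even,

$$
\begin{aligned}
H={}&-t\sum_{\langle ij\rangle,\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})+J\sum_{\langle ij\rangle}\big({\bf S}_i\cdot{\bf S}_j-\tfrac14n_in_j\big)\\
&+\omega\sum_i\big(b_i^\dagger b_i+\tfrac12\big)+g\sum_i(b_i^\dagger+b_i)n_i .
\end{aligned}\tag{1}
$$

Double occupancy is excluded, $t,\omega,g>0$ and $J\ge0$. Quarter filling means $N_e=N/2$ electrons. We put

$$\alpha=g/\omega,\qquad E_p=g^2/\omega,\qquad V=t^2/E_p .$$

Dobry, Greco, Koval and Riera [3] diagonalized (1) on 10 and 16 sites with at most three phonon modes. They found a transition to a localized CDW state and indications that pairing is suppressed. The ordering wave vector, however, depended on the modes retained. Han, Kivelson and Yao [4] later derived by perturbation theory an effective $t$–$J$–$V$ model for the strongly coupled Holstein-Hubbard model. In its zero hopping limit, studied by Kivelson, Emery and Lin [5], isolated electrons are favored for $J<V$ and singlet dimers for $V<J<2V$. The repulsion $V$ and these two regimes are thus known from Refs. [2,4,5], but those expansions do not control correlations at long distances.

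The rigorous results known to us concern other situations. Charge order has been proved at half filling for static phonons [6], and for quantum phonons when an explicit intersite repulsion is added [7]. Quantum Pirogov-Sinai theory [8] requires finitely many reference ground states, whereas each checkerboard here carries $2^{N/2}$ spin states. Its extension to degenerate phases [9] applies at intermediate temperatures. Recently, Yin and Lucas [10] developed a Peierls argument for gapless Ising-like magnets, and Grover [11] proved a charge gap for the half-filled Hubbard model without assuming a spin gap. In our problem the insulator must break translation symmetry, and the repulsion that stabilizes it is absent from (1) and much smaller than $t$.

Here we treat (1) without truncation. Define $s_i=(-1)^{x_i+y_i}(2n_i-1)$ and $m=N^{-1}\sum_is_i$, so that the charge structure factor is $\chi_c(\pi,\pi)=N\langle m^2\rangle/4$. As in Ref. [3], let

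$$\chi_{SC}=\frac1N\sum_{i,j}\langle\Delta_i^\dagger\Delta_j\rangle,\qquad \Delta_i=\sum_\nu f_\nu\,\tilde c_{i\uparrow}\tilde c_{i+\nu\downarrow},$$

where $\nu$ runs over nearest neighbors and $|f_\nu|\le1$. Let $E_0(N_e)$ be the ground state energy. The letters $C,c$ denote positive absolute constants.

**Theorem.** For each $0<\varepsilon<1/2$ there is a $\delta>0$ such that, whenever

$$e^{-(1-\varepsilon)\alpha^2}\le t/E_p\le\delta, \tag{2}$$

the following holds for every $L$ and every ground state at quarter filling.

If $J\le(1-\varepsilon)V$, then:

(a) With $\mu=-E_p-2J$, and for every integer $|q|\le N/2$,
$$E_0(N/2+q)-E_0(N/2)-\mu q\ge2(1-\varepsilon)(V-J)|q| .$$
Hence the charge gap is at least $4(1-\varepsilon)(V-J)$.

(b) $\langle s_is_j\rangle\ge1-\varepsilon$ for all $i,j$. Hence $\chi_c(\pi,\pi)\ge(1-\varepsilon)N/4$.

(c) $|\langle\Delta_i^\dagger\Delta_j\rangle|+|\langle\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}\rangle|\le Ce^{-c|i-j|}$, and $\chi_{SC}\le\varepsilon$.

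(d) The kinetic energy per site differs from $-2V$ by at most $\varepsilon V$.

If instead $J\ge(1+\varepsilon)V$ and $L$ is a multiple of 4, then:

(e) $\langle m^2\rangle\le3/4+\varepsilon$. If also $J\le(2-\varepsilon)V$, the mean fraction of electrons outside isolated nearest neighbor singlets is at most $\varepsilon$, and $\langle m^2\rangle\le\varepsilon$.

For any fixed $t$ and $\omega$, condition (2) holds for all large $g$. For $\omega\le t$ and small $\delta$, its first inequality follows from the second.

The proof has three steps. We extract $V$ by an exact unitary transformation. We then bound the energy of charge defects from below, relative to the exact and unknown ground state energy. Finally, we follow selected defects in imaginary time and resum everything else, so that the spin problem never has to be solved.

We begin with the Lang-Firsov transformation [12], $b_i\to b_i-\alpha n_i$. Apart from the terms $N\omega/2-E_pN_e$, it turns $H$ into $K+H_J+T$, where

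$$K=\sum_iK_i,\quad K_i=\omega b_i^\dagger b_i,\qquad H_J=-J\sum_\ell\Pi_\ell,\qquad T=\sum_\ell T_\ell .$$

Here $\Pi_\ell$ is the singlet projector on the bond $\ell=\langle ij\rangle$, and

$$T_\ell=-t\sum_\sigma\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}D_iD_j^\dagger+{\rm h.c.},\qquad D_i=e^{\alpha(b_i^\dagger-b_i)} .$$

Note that $T_\ell^2=t^2d_\ell$, with $d_\ell=(n_i-n_j)^2$. Let $\Omega=\eta E_p$, where $\eta\le1/64$ will be small, and let $P_i$ project on $K_i\le\Omega$. For a set of sites $X$ write $P_X=\prod_{i\in X}P_i$ and $K_X=\sum_{i\in X}K_i$.

We claim that, given $\varepsilon$ and any $a,\rho>0$, one can choose $\eta$ and then $\delta$ so that $\Omega\ge V$ and $H$ is unitarily equivalent to

$$K+H_{JV}-(E_p+2V)N_e+\frac{N\omega}2+\sum_XR_X+R^J,\qquad H_{JV}=\sum_\ell(Vn_in_j-J\Pi_\ell). \tag{3}$$

The sets $X$ are connected. Each $R_X$ is Hermitian, acts on $X$ and conserves $N_e$, and translated sets carry translated operators. There are numbers $\rho_X$ with

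$$
\begin{gathered}
\|R_X\|\le\rho_X\Omega,\qquad\|R_XP_X\|\le\rho_X\sqrt{\Omega V},\qquad\|P_XR_XP_X\|\le\rho_XV,\\
\sum_{X\ni i}\rho_Xe^{a|X|}\le\rho .
\end{gathered}\tag{4}
$$

Finally, $\|R^J\|\le\rho JN$, and one may take $R^J=0$ if $J\le V$.

To prove this we need bounds on Franck-Condon overlaps. With $\beta=(b_i-b_j)/\sqrt2$,

$$D_iD_j^\dagger=e^{-\alpha^2}e^{\sqrt2\alpha\beta^\dagger}e^{-\sqrt2\alpha\beta}.$$

The subspace $K_\ell\le xE_p$ is invariant under $\beta$, which has norm at most $\alpha\sqrt x$ there. The block of $T_\ell$ between $K_\ell\le xE_p$ and $K_\ell\le x'E_p$ therefore has norm at most $t\exp[-\alpha^2(1-\sqrt{2x}-\sqrt{2x'})]$. In the same way, $\|P_iD_iP_i\|\le\exp[-\alpha^2(\frac12-2\sqrt\eta)]$. If $Q_\ell$ projects on $K_\ell>E_p/8$, we obtain for $i\in\ell$

$$
\|P_\ell T_\ell P_\ell\|\le te^{-(1-4\sqrt\eta)\alpha^2},\qquad
\|(1-Q_\ell)T_\ell P_\ell\|,\ \|P_iT_\ell P_i\|\le te^{-\alpha^2/4}. \tag{5}
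$$

By (2), $\alpha^2\ge\ln(1/\delta)$, so we may assume $\eta\alpha^2\ge1$. Then $\|(b_i+b_i^\dagger)P_i\|\le3\sqrt\eta\,\alpha$. The identity

$$K_\ell D_iD_j^\dagger=D_iD_j^\dagger\big[K_\ell+2E_p+g(b_i+b_i^\dagger-b_j-b_j^\dagger)\big]$$

now gives

$$\|(K_\ell-2E_p)T_\ell P_\ell\|\le7\sqrt\eta\,tE_p . \tag{6}$$

We remove the virtual hops by a Schrieffer-Wolff transformation, organized as in Ref. [13]. Set

$$A_\ell=\int_0^\infty du\;e^{-uK_\ell}Q_\ell T_\ell P_\ell e^{uK_\ell},\qquad G_\ell=A_\ell-A_\ell^\dagger,\qquad G=\sum_\ell G_\ell .$$

Then $\|A_\ell\|\le11t/E_p$ and $[K,A_\ell]=Q_\ell T_\ell P_\ell$. Thus $[K,G]=T'=\sum_\ell T'_\ell$ is bounded, with $T'_\ell=Q_\ell T_\ell P_\ell+{\rm h.c.}$, and

$$
e^G(K+H_J+T)e^{-G}=K+H_J+(T-T')+\sum_{n\ge1}\frac{{\rm ad}_G^n}{n!}\Big(T-\frac{T'}{n+1}+H_J\Big). \tag{7}
$$

We estimate its terms in turn. By (2) and (5), the three ratios that define $\rho_X$ in (4) are, for $T_\ell-T'_\ell$, at most

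$$\frac{2t}{\eta E_p},\qquad\frac{e^{-\alpha^2/4}}{\sqrt\eta},\qquad e^{-(\varepsilon-4\sqrt\eta)\alpha^2}.$$

They tend to zero with $\delta$ if $4\sqrt\eta<\varepsilon$.

The terms of second order in $t$ are $[G_\ell,T_{\ell'}-T'_{\ell'}/2]$, with $X=\ell\cup\ell'$ connected. Their norms are at most $CV$, and $V/\Omega\to0$, so only the block between two projectors $P_X$ needs attention. If $\ell\ne\ell'$, take the site $i$ of $\ell$ that is not in $\ell'$. In this block $G_\ell$ can be replaced by $P_iG_\ell P_i$, so by (5) the block has norm at most $CVe^{-\alpha^2/4}$.

If $\ell=\ell'$, the block is $-\frac12(P_\ell T_\ell A_\ell+{\rm h.c.})$. Multiply $K_\ell A_\ell-A_\ell K_\ell=Q_\ell T_\ell P_\ell$ on the left by $P_\ell T_\ell$. Using (5), (6) and $\|A_\ell K_\ell\|\le2\Omega\|A_\ell\|$, we find

$$2E_p\,P_\ell T_\ell A_\ell=t^2d_\ell P_\ell+O\big(t^2(\sqrt\eta+e^{-\alpha^2/2})\big).$$

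We extract from these terms the operator

$$-\frac V2\sum_\ell d_\ell=V\sum_\ell n_in_j-2VN_e,$$

which appears in (3). What remains contributes $C\sqrt\eta+o(1)$ to $\rho_X$ as $\delta\to0$.

For the other terms, observe that an $n$-fold nested commutator vanishes unless each new bond meets the preceding support. Starting from a given bond, there are at most $4^n(n+1)!$ such sequences, each covering at most $n+2$ sites. Each commutator costs a factor $44t/E_p$ at most. For small $\delta$, the sum over $X\ni i$ of their norms, weighted by $e^{a|X|}$, is therefore at most $C_aVt/E_p$ for the hopping terms with $n\ge2$. For the exchange terms with $n\ge1$ it is at most $C_aJt/E_p$. We include the latter in the $R_X$ if $J\le V$, and call their sum $R^J$ otherwise. Choosing first $\eta$ and then $\delta$ proves (3) and (4).

The same expansion applies to an operator $O$ on a bounded number of sites. It gives

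$$\|e^GOe^{-G}-O\|\le C\|O\|\,t/E_p . \tag{8}$$

If the support of $O$ is connected, then $e^GOe^{-G}=\sum_XO_X$ with $\sum_X\|O_X\|e^{a|X|}\le C_a\|O\|$. Each $X$ is connected and contains the support of $O$, and each $O_X$ carries the same electric charge as $O$.

Splitting a vector with $P_X$ and using $\Omega(1-P_X)\le K_X$, we also get from (4)

$$\pm R_X\le2\rho_X(V+K_X). \tag{9}$$

Let us now assume $J\le(1-\varepsilon)V$. We subtract $\mu N_e$ and a constant from (3) and allow all values of $N_e$. The result is

$$
\mathcal H=K+W+\sum_XR_X,\qquad W=\sum_\ell W_\ell,\qquad W_\ell=v(1-d_\ell)+J(n_in_j-\Pi_\ell), \tag{10}
$$

with $v=(V-J)/2\ge\varepsilon V/2$. The operator $W_\ell$ vanishes when $n_i\ne n_j$ and is at least $v$ otherwise. Let $E$ be the lowest eigenvalue of $\mathcal H$.

For a nonempty set of sites $Y$ put $M_Y=\sum_{X\cap Y\ne\emptyset}2\rho_X(V+K_X)$. By (9), it bounds the sum of any collection of terms $R_X$ that meet $Y$. We show that, for $a\ge1$ and small $\rho$,

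$$M_Y\le C\rho\,(\mathcal H-E+V|Y|). \tag{11}$$

Take any density matrix with finite $\mathcal E=\langle\mathcal H\rangle-E$. Let $k$ be the maximum of $\langle K_Y\rangle/(\mathcal E+V|Y|)$ over nonempty $Y$, and let $Y_r$ be the set of sites within lattice distance $r$ of $Y$. Since the sets $X$ are connected and $|Y_r|\le(2r+1)^2|Y|$,

$$\langle M_Y\rangle\le2\rho V|Y|+2\rho\sum_{r\ge0}e^{-ar}\langle K_{Y_r}\rangle\le C\rho(1+k)(\mathcal E+V|Y|).$$

Now reset the oscillators in $Y$ to their vacuum. This lowers $\langle K\rangle$ by $\langle K_Y\rangle$, leaves $\langle W\rangle$ unchanged, and changes $\sum_X\langle R_X\rangle$ by at most $2\langle M_Y\rangle$. The new energy is at least $E$, so $\langle K_Y\rangle\le\mathcal E+2\langle M_Y\rangle$. Hence $k\le1+2C\rho(1+k)$, which gives $k\le2$ and proves (11).

To describe defects we attach one *cell* to each site and two to each bond. A site cell is a defect when $P_i=0$. The two bond cells are defects when both ends are empty and when both are occupied, and we give them charges $-1/4$ and $+1/4$ respectively. The total charge of the defects is

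$$\frac14\sum_\ell(n_i+n_j-1)=N_e-N/2 .$$

We set $\kappa_p=\Omega$ for a site cell $p$ and $\kappa_p=v$ for a bond cell, and write $\kappa(\Gamma)=\sum_{p\in\Gamma}\kappa_p$.

The distance between cells is the smallest lattice distance between their sites. Cells at distance at most 1 are *adjacent*. Let $\hat X$ be the set of cells within distance 2 of $X$, so that $|\hat X|\le C_0|X|$. It contains every cell that $R_X$ can change and all cells adjacent to these. From now on $a=1+3C_0$.

For a set of cells $\Gamma$, let $\mathcal P_\Gamma$ project on the states in which all cells of $\Gamma$ are defects and no other cell adjacent to $\Gamma$ is a defect. It commutes with

$$\mathcal H_\Gamma=K+W+\sum_{\hat X\cap\Gamma=\emptyset}R_X .$$

A *cut* is the set $\partial I$ of bonds that join a set of sites $I$ to its complement. With $\theta=\varepsilon/2$ and $\rho$ small depending on $\varepsilon$, our basic energy estimate is

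$$(\mathcal H_\Gamma-E)\,\mathcal P_\Gamma\ge(1-\theta)\,\kappa(\Gamma)\,\mathcal P_\Gamma\qquad\text{if the bonds of }\Gamma\text{ form a cut.} \tag{12}$$

We prove it by a quantum version of Dobrushin's shift argument [14]. The case $\Gamma=\emptyset$ is trivial. Otherwise let $\partial I$ be the cut, let $e=(1,0)$, and take a state of finite energy in the range of $\mathcal P_\Gamma$. Apply three trace preserving operations:

1. Reset the oscillators at the site cells of $\Gamma$ to their vacuum.
2. In each maximal horizontal run of $I$, move the electrons and oscillators cyclically one step to the right.
3. At each left end of a run, that is, at $i\in I$ with $i-e\notin I$, measure $n_{i-e}$ and reset the electronic state of $i$ to the opposite occupation, with spin up if occupied.

The last operation has Kraus operators of definite fermion parity, so it does not affect even operators on other sites. Primes will refer to the final state.

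Every site $i\in I$ within distance 1 of $\partial I$ has its occupation reversed. Indeed, if $i$ is a left end, the bond $\langle i-e,i\rangle$ was a defect. If it is not, this bond is adjacent to $\Gamma$ without belonging to it, so that $n_{i-e}=1-n_i$.

Consequently no bond of $\partial I$ is a defect in the final state. Neither is a bond inside $I$ that touches a left end, since it was not a defect and both its ends are reversed. For every other bond inside $I$ we have $\langle W_\ell\rangle'=\langle W_{\ell-e}\rangle$, with $\ell-e$ inside $I$. Bonds outside $I$ keep their energy. Since $W_\ell\ge0$, and step 1 gains at least $\Omega$ per site cell,

$$\langle K+W\rangle'\le\langle K+W\rangle-\kappa(\Gamma).$$

A connected set $X$ at distance greater than 1 from $\Gamma$ lies either inside or outside $I$. Accordingly, $\langle R_X\rangle'$ equals $\langle R_{X-e}\rangle$ or $\langle R_X\rangle$. These terms cancel exactly in the energy difference, whatever the spin state. All unmatched terms, in either state, meet the set $Y$ of sites within distance 2 of $\Gamma$, and $V|Y|\le C\kappa(\Gamma)/\varepsilon$. Applying (11) to both states gives

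$$0\le\mathcal E'\le\mathcal E-\kappa(\Gamma)+C\rho\big(\mathcal E+\mathcal E'+\kappa(\Gamma)/\varepsilon\big).$$

Thus $(1+C\rho)\mathcal E\ge(1-C\rho/\varepsilon)\kappa(\Gamma)$. Another use of (11) gives $\langle\mathcal H_\Gamma\rangle-E\ge(1-C\rho)\mathcal E-C\rho\,\kappa(\Gamma)/\varepsilon$, and (12) follows.

We next pass to imaginary time, as in the quantum Peierls arguments of Refs. [8,15]. Expand

$$e^{-\tau(\mathcal H-E)}\,O\,e^{-\tau(\mathcal H-E)}$$

in a Dyson series in the $R_X$, on the interval $-\tau\le u\le\tau$. Between insertions, resolve the values of all $n_i$ and $P_i$, which commute with $K+W$. The series converges absolutely in operator norm. We call its terms *histories*, and the insertions of $R_X$ *events*. An event is labeled by its time, by $X$, and by the defects in $\hat X$ just before and just after it. Either $O$ is absent, or it is a *source* at $u=0$ with support $X_0$, labeled and connected like an event.

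Divide the lifetime of a defect at a cell $p$ into *segments*, cutting it at every event with $p\in\hat X$. Join each segment to the events at its ends. Also join segments that start in adjacent cells at $u=-\tau$. The connected components so obtained are called *contours*. They have three properties.

(i) Defects that are adjacent at some time belong to the same contour. To see this, go back to the last creation of either of them, or to $u=-\tau$.

(ii) The charge of a contour is constant in time. This is because an event conserves $N_e$, and all defects it changes belong to its own contour. The sources used below also conserve $N_e$.

(iii) The bond set of a contour is constant modulo cuts, with symmetric difference as addition. Indeed, an event changes it by $\partial I$, where $I$ is the set of sites whose occupation changes.

A contour is *long* if it has defects throughout $(-\tau,0)$ or throughout $(0,\tau)$, and *short* otherwise. A family of contours is *admissible* if its bonds form a cut at all times. By (ii) and (iii), a short contour is neutral and admissible. The set of all defect bonds is the cut $\partial\{i:s_i=1\}$. Hence the family $\mathcal L$ of all long contours of a history is admissible too, and its charge is $N_e-N/2$. The link between long contours and incompressibility was used for lattice bosons in Ref. [16].

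Fix an admissible family $F$, containing the source if there is one, and let $\Gamma(u)$ be its cells at time $u$. Let $Z(F)$ be the sum of all histories that have the members of $F$ among their contours. By (i), these are exactly the histories satisfying three conditions:

- they contain the labeled events of $F$;
- they lie in the range of $\mathcal P_{\Gamma(u)}$ at each time $u$;
- all their other events satisfy $\hat X\cap\Gamma(u)=\emptyset$.

The other events can thus be resummed. Between successive events of $F$ they give $e^{-\Delta u(\mathcal H_\Gamma-E)}\mathcal P_\Gamma$. From (4) and (12),

$$\|Z(F)\|\le w(F)\exp\Big[-(1-\varepsilon)\int\kappa(\Gamma(u))\,du\Big], \tag{13}$$

$$w(F)=\exp\Big[-\theta\int\kappa(\Gamma(u))\,du\Big]\prod_{\text{events of }F}\rho_X\sqrt{\lambda^-\lambda^+}.$$

A source supplies an additional factor $\|O\|$. Here $\lambda^-=\Omega$ if $\hat X$ contains a site defect just before the event, and $\lambda^-=V$ otherwise. The number $\lambda^+$ is defined likewise just after it. The weight $w$ factorizes over contours. Since (13) is a norm bound, fermion signs play no role.

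To sum these weights, fix $r$ *legs*, each a cell at a given time. They will be the cells at $u=\pm\tau$, the cells of $\hat X_0$ at the source, or one bond cell at $u=0$, which divides the segment through it. Fix also $\Gamma(-\tau)$ and the label of the source. Consider the families in which every event is connected to a leg and every segment ends at events or legs. Writing $|F|=\sum_{\rm events}|X|$, with the source not counted, we claim that

$$\sum_{F\text{ with at least one event}}w(F)\,e^{|F|}\le e^{rz}-1,\qquad z=C\rho/\varepsilon^2\le1 . \tag{14}$$

Sums over families include the integrals over event times. The family without events, if there is one, adds at most 1.

Identify all legs to a single root. Call segments of site cells *fast*, with $\lambda_p=\Omega$, and those of bond cells *slow*, with $\lambda_p=V$. Choose a spanning tree in each cluster of vertices connected by fast segments, and complete these to a spanning tree of the whole graph. Every event then has a parent segment.

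In the fast cluster of the root, all parent segments are fast. Any other fast cluster, with $n\ge1$ events, has $n-1$ fast parent segments and one slow one. Its earliest event has $\lambda^-=V$ and its latest has $\lambda^+=V$, because otherwise the cluster would extend further. Therefore

$$\prod_{\rm events}\sqrt{\lambda^-\lambda^+}\le\prod_{\text{parent segments}}\lambda_p .$$

Keep the exponential factor of $w$ only on the parent segments. Each time integral then gives at most

$$\int_{-\infty}^\infty\lambda_pe^{-\theta\kappa_p|u|}\,du\le8/\varepsilon^2 .$$

Let $z_n$ bound the sum over trees of depth at most $n$ that hang by one segment from a given cell and time, with $z_0=0$. An event has at most $4^{|\hat X|}$ defect labels, and its unordered children contribute at most $e^{z_n|\hat X|}$. If $z_n\le1$, our choice of $a$ gives

$$z_{n+1}\le\frac8{\varepsilon^2}\max_p\sum_{X:\,p\in\hat X}\rho_X\,e^{|X|}(4e)^{|\hat X|}\le\frac{C\rho}{\varepsilon^2}.$$

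For small $\rho$ this closes the induction. Summing over the nonempty sets of trees attached to the legs proves (14).

One more device is needed, because on a torus a single long contour need not be admissible. Given a function $\Phi$ on admissible families of long contours, with $|\Phi|\le1$, define $\phi$ recursively by

$$\Phi(\mathcal L)=\sum_{S\subseteq\mathcal L,\ S\text{ admissible}}\phi(S). \tag{15}$$

Then $\phi(\emptyset)=\Phi(\emptyset)$, and $\phi(S)=0$ if $\Phi$ vanishes on all admissible subfamilies of $S$. There are at most $10N$ long contours, so $|\phi|\le C_L$, where $C_L$ denotes constants that may depend on $L$ but not on $\tau$. Equation (14), with legs at $u=\pm\tau$ and at the source if present, gives $\sum_Sw(S)\le C_L$. For $S\ne\emptyset$ the exponential in (13) is at most $e^{-v\tau/2}$. We always let $\tau\to\infty$ at fixed $L$, so $C_L$ drops out of the results.

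We can now obtain the charge gap. Let $q\ne0$, and let $\Phi$ be the indicator that a family has charge $q$. By (15), the restriction of $e^{-2\tau(\mathcal H-E)}$ to $N_e=N/2+q$ equals $\sum_S\phi(S)Z(S)$. Each contributing $S$ has a subfamily of charge $q$, and so has at least $4|q|$ defect bonds at all times. By (13), the norm of the sum is at most

$$C_L\exp\big[-2\tau(1-\varepsilon)\,4v|q|\big].$$

The lowest energy in this sector is therefore at least $E+4(1-\varepsilon)v|q|$. It follows that $E$ is attained only at quarter filling, and (a) is proved. Moreover, every transformed quarter-filled ground state $\psi$ satisfies $\mathcal H\psi=E\psi$.

For the charge order, note that $s_is_j$ at $u=0$ equals $-1$ raised to the number of defect bonds on a fixed path from $i$ to $j$. Let $\Phi(\mathcal L)$ be the sign contributed by the long contours. A short contour contributes $-1$ precisely when its cut at $u=0$ separates $i$ from $j$. Writing each such sign as $1-2$ and expanding,

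$$\langle\psi|s_is_j|\psi\rangle=\sum_S\phi(S)\sum_F(-2)^{\#F}\langle\psi|Z(S\cup F)|\psi\rangle . \tag{16}$$

Here $F$ runs over compatible families of short separating contours, and $\#F$ is the number of their members. The term $S=F=\emptyset$ equals 1.

A short separating contour $\gamma$ does not reach $u=\pm\tau$. Events joined by a segment have overlapping sets $\hat X$, so its cells fit in a square of side $C|\gamma|$. If this side is less than $L/2$, the outside of the square is connected, and $i$ or $j$ must lie in the square. In either case $\gamma$ has a bond at $u=0$ within distance $C|\gamma|$ of $i$ or $j$. Taking this bond as the leg in (14),

$$\sum_\gamma w(\gamma)\le(e^z-1)\sum_pe^{-{\rm dist}(p,\{i,j\})/C}\le Cz .$$

The terms of (16) with $S\ne\emptyset$ vanish as $\tau\to\infty$, and we find

$$|\langle\psi|s_is_j|\psi\rangle-1|\le e^{Cz}-1$$

uniformly in $i$, $j$ and $L$. The Lang-Firsov transformation leaves $s_is_j$ unchanged. Together with (8), this proves (b) for small $\rho$ and $\delta$.

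We turn to pairing. Take the source $O=O_1O_2$, where $O_1$ and $O_2$ act on connected sets $X_1\ni i$ and $X_2\ni j$ and carry opposite nonzero charges. Histories in which the source belongs to a long contour contribute at most $C_L\|O\|e^{-v\tau/2}$. This follows from (15), with $\Phi$ the indicator that the family contains the source. The remaining histories sum to $\sum_\gamma Z(\gamma)$, over the short contours $\gamma$ that contain the source.

Suppose that $\hat X_1$ and $\hat X_2$ are disjoint, and split the source into two vertices. These must still be connected within $\gamma$. Otherwise the part attached to $O_1$ would have a charge that jumps at $u=0$ and is constant at all other times. That is impossible, because this part is empty at some earlier time and at some later time. Hence $|\gamma|\ge c\,{\rm dist}(\hat X_1,\hat X_2)$, which also holds trivially if the two sets meet. Summing over the labels of the source and using (14),

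$$
\begin{aligned}
|\langle\psi|O_1O_2|\psi\rangle|&\le\|O_1\|\|O_2\|\,(4e)^{|\hat X_1|+|\hat X_2|}e^{-c\,{\rm dist}(\hat X_1,\hat X_2)}\\
&\le C\|O_1\|\|O_2\|\,e^{a(|X_1|+|X_2|)}e^{-c|i-j|}.
\end{aligned}
$$

The Lang-Firsov transformation preserves the supports and norms of $\Delta_i$ and $\tilde c_{i\sigma}$. Summing over the terms $O_X$ described below (8) gives the exponential decay in (c).

For the susceptibility, apply (b) with a smaller parameter $\varepsilon'$, reducing $\delta$ accordingly. Neighboring sites then satisfy $\langle n_in_j\rangle\le\varepsilon'/2$, so the Schwarz inequality gives $|\langle\Delta_i^\dagger\Delta_j\rangle|\le C\varepsilon'$ for all $i,j$. Combined with the exponential decay, this yields

$$\chi_{SC}\le C\varepsilon'\ln^2(1/\varepsilon')\le\varepsilon,$$

which completes (c).

Statements (d) and (e) need only the total energy. For any $J\ge0$, Eq. (9) gives $\pm\sum_XR_X\le2\rho(VN+K)$. Let $E_{JV}$ be the minimum of $H_{JV}$ at quarter filling. Comparing in (3) with a trial state that has $K=0$, we obtain

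$$
\begin{gathered}
E_0(N/2)=E_{JV}+N\Big(\frac\omega2-\frac{E_p}2-V\Big)+O\big(\rho(V+J)N\big),\\
\langle\psi|H_{JV}|\psi\rangle\le E_{JV}+C\rho(V+J)N .
\end{gathered}\tag{17}
$$

For $J\le V$ we have $E_{JV}=0$. Under the assumptions of (d), this and (17) remain valid when $t$ is replaced by $(1\pm h)t$ with $h\le\varepsilon/4$, since (2) then holds with $\varepsilon/2$ and $2\delta$. By the variational principle, the kinetic energy lies between the two corresponding difference quotients of $E_0$. Per site it is thus $-2V+O((h+\rho/h)V)$, and $h=\sqrt\rho$ gives (d).

Finally, let $J\ge(1+\varepsilon)V$. Occupying the sites with $x+2y\equiv0,1\pmod4$ produces $N/4$ isolated pairs. Putting each in a singlet shows that $E_{JV}\le-(J-V)N/4$. On the other hand $H_{JV}\ge-(J-V)N_{11}$, where $N_{11}=\sum_\ell n_in_j$. By (17),

$$\langle\psi|N_{11}|\psi\rangle\ge(1/4-C\rho/\varepsilon)N .$$

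At quarter filling there are $2N_{11}$ defect bonds. Each touches one of the $(1-|m|)N/2$ sites where $s_i$ has its minority sign, and a site touches four bonds. Hence $m^2\le|m|\le1-N_{11}/N$. With (8), this gives the first part of (e).

For the second part we use Anderson's decomposition into stars [17]. Write $H_{JV}=\sum_ih_i$, where $h_i$ is half the sum of the bond terms at $i$. If $i$ is occupied and has $k\ge1$ occupied neighbors, addition of angular momenta gives $\sum_{\ell\ni i}\Pi_\ell\le(k+1)/2$. Therefore

$$h_i\ge\frac{V-J}2+(k-1)\,\frac{2V-J}4 .$$

For $k=0$, $h_i$ exceeds $(V-J)/2$ by $(J-V)/2$. For $k=1$ in a triplet, it exceeds it by $J/2$. Let $\pi_i$ project on the states in which $i$ is occupied and either $k\ne1$, or $k=1$ and the pair is a triplet. For $(1+\varepsilon)V\le J\le(2-\varepsilon)V$ we have shown that

$$H_{JV}\ge-(J-V)\frac N4+\frac{\varepsilon V}4\sum_i\pi_i .$$

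By (17), $\sum_i\langle\psi|\pi_i|\psi\rangle\le C\rho N/\varepsilon$, and undoing the transformation adds at most $C\delta N$. The number of electrons outside isolated singlets is at most $5\sum_i\pi_i$. An isolated pair has one electron on each sublattice, so $\langle m^2\rangle$ is at most the mean fraction of electrons outside such pairs. This proves (e) and the theorem.

To summarize, the localized phase and the suppression of pairing seen with few phonon modes in Ref. [3] are exact properties of the full quarter-filled model at strong coupling, when $J$ is below $t^2\omega/g^2$ by a fixed relative margin. The ground states are then incompressible checkerboard insulators. Their pairing correlations decay exponentially, and their kinetic energy falls off as $g^{-2}$. At $J=0$ this phase extends to infinite coupling. At small fixed $J>0$ the order parameter instead drops from nearly one to nearly zero around $g=t\sqrt{\omega/J}$, within an interval whose relative width vanishes as $J\to0$. We have not evaluated $\delta$, so we make no claim for the particular couplings of Ref. [3]. The weak coupling phase, the spin order of the checkerboard, and long-range order of the singlets remain open.
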